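\documentclass[1p]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{\bf Symmetry and Barenblatt asymptotics for porous medium equations\\ with fractional pressure in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative solutions with finite mass of
$$
\partial_t u=\nabla\cdot(u^{m-1}\nabla p),\qquad p=(-\Delta)^{-s}u,\qquad x\in\RN,\ t>0,
$$
in the range $1<m<2$. Their large-time behavior has been known only for $N=1$. Let $0<s\le 1/2$ if $N\ge3$, and $0<s\le 1/3$ if $N=2$. We prove that the Barenblatt solution is the only weak solution starting from a Dirac mass, and that it attracts all weak solutions of the same mass. No symmetry, smallness or decay of the data is assumed. The proof rests on a new monotonicity formula: if $u^*$ is the Schwarz rearrangement of $u$, then $\int|x|(u-u^*)\,dx$ does not increase in time.

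\medskip
\noindent\textbf{R\'esum\'e}

\noindent Pour $1<m<2$ et $0<s\le1/2$ si $N\ge3$ ($0<s\le1/3$ si $N=2$), nous d\'emontrons l'unicit\'e de la solution fondamentale et la convergence de toute solution faible de masse finie vers celle-ci. La preuve repose sur la d\'ecroissance en temps de $\int|x|(u-u^*)\,dx$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns the nonlocal diffusion equation
\begin{equation}\label{eq}
\partial_t u=\nabla\cdot(u^{m-1}\nabla p),\qquad p=(-\Delta)^{-s}u,
\end{equation}
for $u(x,t)\ge0$, $x\in\RN$, $t>0$. The question is whether solutions of finite mass forget their data and approach a self-similar profile.

For $m=2$ the model is due to Caffarelli and V\'azquez \cite{CV1}, who answered this question in \cite{CV2}. In that case the equation in self-similar variables has a convex Lyapunov functional. One-dimensional results, including rates, are in \cite{BKM,CHSV}.

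General exponents were introduced by Stan, del Teso and V\'azquez \cite{STV1,STV3}. They found that $m=2$ separates finite from infinite speed of propagation, the latter being proved for $N=1$. In \cite{STV2} they obtained positive self-similar solutions for $1<m<2$ in every dimension, and in \cite{STV5} they constructed weak solutions for all finite measures. In \cite{STV4} they proved uniqueness of the fundamental solution, and convergence to it, when $N=1$. Their proof uses the comparison principle satisfied by the primitive of $u$. The problem in several dimensions is stated as open in \cite[Section 1]{STV5}. For the Newtonian case $s=1$ there is a theory of radial solutions \cite{CGV}.

The difficulty is that the usual tools are missing when $N\ge2$ and $m\neq2$. There is no comparison principle or $L^1$ contraction to rely on, and the functional of \cite{CV2} is tied to $m=2$. We introduce instead a quantity that measures the lack of radial symmetry, and show that it decreases along the flow. It vanishes for a Dirac mass, so fundamental solutions are radial and a one-dimensional argument identifies them. This settles the problem for all $1<m<2$ in the range of $s$ given in \eqref{H} below.

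\section{Main results}

Throughout the paper $1<m<2$ and
\begin{equation}\label{H}
N\ge3,\quad 0<s\le\tfrac12,\qquad\text{or}\qquad N=2,\quad 0<s\le\tfrac13 .
\end{equation}
We put
$$
n=m-1,\qquad f(u)=u^n,\qquad v=-\nabla(-\Delta)^{-s}u,\qquad \beta=\frac1{Nn+2-2s},
$$
so that \eqref{eq} reads $u_t+\nabla\cdot(f(u)v)=0$.

\begin{defn}\label{def}
A function $u\ge0$, $u\not\equiv0$, is a weak solution of \eqref{eq} if
$$
u\in L^\infty\big(t_1,t_2;L^1\cap L^\infty(\RN)\big)\cap L^2\big(t_1,t_2;H^{1-s}(\RN)\big)\quad\text{for all } 0<t_1<t_2<\infty,
$$
and \eqref{eq} holds in the sense of distributions in $\RN\times(0,\infty)$.
\end{defn}

Then $v\in L^2(t_1,t_2;H^s)$ and $u_t\in L^2(t_1,t_2;H^{-1})$. We always take the representative that is weakly continuous in $L^2$. Lemma \ref{bounds} shows that the mass $M=\int u(t)$ is constant and that $u(t)$ converges narrowly, as $t\to0$, to a measure $\mu$ of mass $M$, the \emph{initial trace}. Conversely, every finite measure $\mu\ge0$, $\mu\ne0$, is the trace of a weak solution. This is the existence theorem of \cite{STV5}, whose $L^p$ energy estimate with $p=3-m$ gives the $H^{1-s}$ bound.

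For every $M>0$ there is a positive, continuous, bounded, radially nonincreasing function $\Phi_M$ of mass $M$ such that
\begin{equation}\label{profile}
-\nabla(-\Delta)^{-s}\Phi_M=\beta\,y\,\Phi_M^{2-m}.
\end{equation}
Indeed, by \cite{V} the profile $F$ of the fundamental solution of $w_t+(-\Delta)^{1-s}w^{1/(2-m)}=0$ has these qualitative properties, is integrable, and satisfies $-\nabla(-\Delta)^{-s}F^{1/(2-m)}=\beta_1yF$ with $\beta_1>0$. As observed in \cite{STV2}, a multiple of $F^{1/(2-m)}$ solves \eqref{profile}. The scaling $\Phi\mapsto\lambda^{(2-2s)/n}\Phi(\cdot/\lambda)$ adjusts the mass. The \emph{Barenblatt solution} is
$$
\BB_M(x,t)=t^{-N\beta}\Phi_M(xt^{-\beta}).
$$
It solves \eqref{eq} in distributions, with the continuous velocity $v_\BB=\beta t^{-1}x\,\BB_M^{2-m}$.

We write $u^*$ for the symmetric decreasing rearrangement of $u$ in $x$.

\begin{thm}[Monotonicity]\label{T1}
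Let $u$ be a weak solution whose initial trace $\mu$ has finite first moment. Then
$$
\As(t)=\int_{\RN}|x|\,\big(u(x,t)-u^*(x,t)\big)\,dx\ \ge0
$$
is nonincreasing on $(0,\infty)$. Moreover, with $C=C(N,m,s,M)$,
\begin{equation}\label{rate}
\|u(t)-u^*(t)\|_{1}\le C\Big(\int|x|\,d\mu\Big)^{1/2}t^{-\beta/2}\qquad\text{for all }t>0.
\end{equation}
\end{thm}

\begin{thm}[Fundamental solution]\label{T2}
The only weak solution with initial trace $M\delta_0$ is $\BB_M$.
\end{thm}

These two facts lead to the main theorem.

\begin{thm}[Asymptotic behavior]\label{T3}
Let $u$ be any weak solution, and let $M$ be its mass. Then for every $1\le p<\infty$
$$
\lim_{t\to\infty}t^{N\beta(1-1/p)}\,\|u(t)-\BB_M(t)\|_{L^p(\RN)}=0 .
$$
\end{thm}

\noindent\textbf{Remarks.} (i) Uniqueness for general data is not known, and we do not need it. The theorems apply to every solution in Definition \ref{def}, however it was constructed.

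\noindent(ii) Symmetrization in the manner of Talenti \cite{T} (see \cite{FV} for fractional operators) bounds from below the speed at which $u^*$ spreads. What is new is that the same quantity bounds from above the growth of the first moment of $u$; see Proposition \ref{key}. Second moments play a related role in the entropy method for the local equation \cite{CT}.

\medskip
\noindent\textbf{Notation.} $B_r$ is the ball of radius $r$ about $0$, $\hat x=x/|x|$, and $g_\tau$ is the heat kernel. For $\ep\ge0$ let
$$
\kappa_\ep(z)=\frac1{2\Gamma(s)}\int_\ep^\infty\tau^{s-2}g_\tau(z)\,d\tau,\qquad \kappa(z)=\kappa_0(z)=c_{N,s}|z|^{-N-2+2s}.
$$
For $u\in L^1\cap H^{1-s}$ the truncated velocities
\begin{equation}\label{trunc}
v^\ep=(z\kappa_\ep)*u=-\frac1{\Gamma(s)}\int_\ep^\infty\tau^{s-1}\nabla e^{\tau\Delta}u\,d\tau
\end{equation}
converge to $v$ in $L^2$ as $\ep\to0$. The Dirichlet form of $(-\Delta)^{1-s}$ is
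\begin{equation}\label{D}
\begin{split}
\DD(a,b)&=(1-s)\iint(a(x)-a(y))(b(x)-b(y))\,\kappa(x-y)\,dx\,dy\\
&=\frac{1-s}{\Gamma(s)}\int_0^\infty\tau^{s-2}\int a\,(b-e^{\tau\Delta}b)\,dx\,d\tau .
\end{split}
\end{equation}
If $a$ and $b$ are nondecreasing functions of the same function $u$, the first integrand is nonnegative and $\DD(a,b)\in[0,\infty]$ is always defined. The second formula then holds whenever $a,b\in L^2$.

\section{Basic estimates for weak solutions}

\subsection{Entropy identity}

We use a commutator argument in the style of \cite{CET}. Let $j_\ep$ be a standard radial mollifier supported in $B_\ep$. For a scalar or vector function $a$ put
$$
a_\ep=j_\ep*a,\qquad o_\ep(a)(x)=\Big(\int j_\ep(z)\,|a(x-z)-a_\ep(x)|^2dz\Big)^{1/2}.
$$
For $c\ge\delta>0$ and $z\ge0$ we have $|f(z)-f(c)|\le C_\delta|z-c|$ and $|f(z)-f(c)-f'(c)(z-c)|\le C_\delta|z-c|^2$. Hence, at points where $u_\ep\ge\delta$,
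\begin{equation}\label{comm}
|(f(u)v)_\ep-f(u)_\ep v_\ep|\le C_\delta\,o_\ep(u)\,o_\ep(v),\qquad |f(u)_\ep-f(u_\ep)|\le C_\delta\,o_\ep(u)^2 .
\end{equation}
Also $\|o_\ep(a)\|_2^2=\|a\|_2^2-\|a_\ep\|_2^2\le C\int\min(1,\ep^2|\xi|^2)|\mathcal Fa|^2d\xi$. So for $0<\theta<1$
\begin{equation}\label{osc}
\sup_{0<\ep<1}\ep^{-2\theta}\|o_\ep(a)\|_2^2+\int_0^1\ep^{-2\theta}\|o_\ep(a)\|_2^2\,\frac{d\ep}\ep\le C\|a\|_{H^\theta}^2 .
\end{equation}

\begin{lem}\label{entropy}
Let $\eta(0)=\eta'(0)=0$, $\eta''\in C_c(0,\infty)$, and $\eta^\sharp(z)=\int_0^zf\eta''$. Every weak solution satisfies, for $0<t_1<t_2$,
\begin{equation}\label{ent}
\int\eta(u(t_2))\,dx+\int_{t_1}^{t_2}\DD(\eta^\sharp(u),u)\,dt=\int\eta(u(t_1))\,dx .
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla\cdot v_\ep=(-\Delta)^{1-s}u_\ep$,
$$
\frac d{dt}\int\eta(u_\ep)=-\DD(\eta^\sharp(u_\ep),u_\ep)+\int\eta''(u_\ep)\nabla u_\ep\cdot\big[(f(u)v)_\ep-f(u_\ep)v_\ep\big].
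$$
Let $\ep<1/2$. On $[t_1,t_2]$ we have $|\nabla u_\ep|\le C/\ep$. We also have $|v_\ep|\le C\ep^{2s-1}|\log\ep|$, because $v_\ep$ is the convolution of $u\in L^1\cap L^\infty$ with a kernel bounded by $C(\ep+|z|)^{2s-1-N}$. By \eqref{comm}, the time integral of the last term is at most
$$
C\,\ep^{s-1}\|o_\ep(u)\|\;\ep^{-s}\|o_\ep(v)\|+C|\log\ep|\,\ep^{2s-2}\|o_\ep(u)\|^2
$$
in absolute value, with norms in $L^2(\RN\times(t_1,t_2))$. Since $\int_0 d\ep/(\ep|\log\ep|)=\infty$, \eqref{osc} gives a sequence $\ep\to0$ along which the second summand tends to zero. The first then tends to zero too, by \eqref{osc} for $v$. Finally, $u_\ep\to u$ strongly and $\eta^\sharp(u_\ep)\to\eta^\sharp(u)$ weakly in $L^2(t_1,t_2;H^{1-s})$, and $u_\ep(t_i)\to u(t_i)$ in $L^1$.
\end{proof}

By monotone convergence, \eqref{ent} extends to $\eta(z)=z^p$, $p>1$. The case $p=2$ shows that $\|u(t)\|_2$ is continuous and nonincreasing, so $u\in C((0,\infty);L^2)$. The cases $p=2-n$ and $p=1+n$ give
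\begin{equation}\label{diss}
\int_{t}^{\infty}\DD(u,u)\,dt'\le C\int u(t)^{2-n},\qquad \int_{t}^{\infty}\DD(u^{2n},u)\,dt'\le C\int u(t)^{1+n}.
\end{equation}
Let $e(k,t)=\int(u(t)-k)_+$. Letting $\eta''$ concentrate to the right of $k>0$ and using Fatou's lemma, we get
\begin{equation}\label{level}
e(k,t_2)+f(k)\int_{t_1}^{t_2}\DD(\one_{\{u>k\}},u)\,dt\le e(k,t_1).
\end{equation}

\subsection{Smoothing effect and flux estimate}

The smoothing effect is proved in \cite{STV5} for the solutions constructed there. We need it for all weak solutions.

\begin{lem}\label{bounds}
A weak solution has constant mass $M$ and, with $C=C(N,m,s,M)$,
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le Ct^{-N\beta},\qquad \int_0^t\!\!\int f(u)|v|\,dx\,dt'\le Ct^\beta .
\end{equation}
For almost every $t$, $f(u)v^\ep\to f(u)v$ in $L^1(\RN)$ as $\ep\to0$.
\end{lem}

\begin{proof}
The kernel $z\kappa_\ep$ is odd. Hence, for any $\zeta>0$, both $|v^\ep|$ and $|v|$ are bounded by
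$$
V(x)=\int_{|z|<\zeta}|u(x-z)-u(x)|\,|z|\kappa\,dz+\int_{|z|\ge\zeta}u(x-z)\,|z|\kappa\,dz .
$$
For $a,b\ge0$ we have $a^{2n}(a-b)^2\le C(a+b)(a^{2n}-b^{2n})(a-b)$. We apply this and the Cauchy--Schwarz inequality to the first part of $V$. To the second we apply H\"older's and Young's inequalities, with $f(u)\in L^{1/n}$ and $|z|\kappa\one_{\{|z|\ge\zeta\}}\in L^{1/(1-n)}$. The result is
\begin{equation}\label{flux}
\int f(u)V\le C\big(\|u\|_1\,\zeta^{2s}\,\DD(u^{2n},u)\big)^{1/2}+C\|u\|_1^{1+n}\zeta^{2s-1-Nn}.
\end{equation}
By \eqref{diss} this is locally integrable in $t>0$. So the mass is constant, and the last assertion follows by dominated convergence.

Let $\sigma=(2-2s)/N\in(0,1)$. Since $\int_{E^c}\kappa(x-y)\,dy\ge c|E|^{-\sigma}$ for all $x$ and $E$, we have $\DD(\one_{\{u>k\}},u)\ge c\,|\{u>k\}|^{-\sigma}e(k,\cdot)$. Put $k_j=K(1-2^{-j})$, $t_j=t(1-2^{-j-1})$ and $e_j=e(k_j,t_j)$, so that $e_0=M$. On $[t_j,t_{j+1}]$ we have $|\{u>k_{j+1}\}|\le2^{j+1}e_j/K$ and $e(k_{j+1},\cdot)\ge e_{j+1}$. Thus \eqref{level} gives
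$$
e_{j+1}\le\frac{C\,4^j}{t\,K^{n+\sigma}}\;e_j^{1+\sigma}.
$$
Therefore $e_j\to0$ if $tK^{n+\sigma}\ge CM^\sigma$. As $n+\sigma=1/(N\beta)$, this is the first bound in \eqref{smooth}.

Now take $\zeta=t^\beta$ in \eqref{flux}, integrate over $(t,2t)$, and use \eqref{diss} and the identity $1-Nn\beta=(2-2s)\beta$. Both terms are at most $Ct^\beta$. Summing over dyadic intervals gives the second bound.
\end{proof}

Continuity in $L^2$ and conservation of mass give $u\in C((0,\infty);L^1)$. By \eqref{smooth}, the initial trace $\mu$ exists and
\begin{equation}\label{trace}
\Big|\int\varphi\,u(t)\,dx-\int\varphi\,d\mu\Big|\le C\|\nabla\varphi\|_\infty t^\beta
\end{equation}
for bounded Lipschitz $\varphi$. If $\mu$ has finite first moment, truncating $|x|$ gives
\begin{equation}\label{moment}
\int|x|u(t)\le\int|x|\,d\mu+Ct^\beta,\qquad \int|x|\big(u(t_2)-u(t_1)\big)=\int_{t_1}^{t_2}\!\!\int f(u)\,\hat x\cdot v .
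\end{equation}

\section{A sharp bound for the radial flux}

In this section time is frozen and $0\le u\in L^1\cap L^\infty$. For $0<k<\|u\|_\infty$ let $E_k=\{u>k\}$ and $\{u^*>k\}=B_{R_k}$. We write $u^*(r)$ for the value of $u^*$ on $|x|=r$. When $u^*(r)>0$, set
$$
\chi_r=\one_{\{u>u^*(r)\}}+\theta\,\one_{\{u=u^*(r)\}},
$$
where $\theta\in[0,1]$ is chosen so that $\int\chi_r=|B_r|$. Our goal is the following inequality.

\begin{pro}\label{key}
For every $\ep>0$,
$$
\int f(u)\,\hat x\cdot v^\ep\,dx\le\mathcal R(u):=\int_{\{r>0:\ u^*(r)>0\}}f(u^*(r))\,\DD(\chi_r,u)\,dr .
$$
\end{pro}

If $u$ is smooth, radial and strictly decreasing, $\DD(\chi_r,u)$ is the flux of $v$ through $\partial B_r$, and $\mathcal R(u)=\int f(u)\,\hat x\cdot v$.

\subsection{Preliminaries on level sets}

Let $|E|=|B_R|$, and let $0\le\chi\le1$ with $\int\chi=|B_r|$. The Riesz rearrangement inequality and the bathtub principle \cite{LL} give
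\begin{equation}\label{riesz}
\int\chi\,e^{\tau\Delta}\one_E\le\int_{B_r}e^{\tau\Delta}\one_{B_R}.
\end{equation}
Taking for $\chi$ the indicators of the superlevel sets of $e^{\tau\Delta}\one_E$, we deduce
\begin{equation}\label{convex}
\int F(e^{\tau\Delta}\one_E)\le\int F(e^{\tau\Delta}\one_{B_R})\qquad\text{for $F\ge0$ convex, }F(0)=0 .
\end{equation}

Define
$$
\Theta_l=\int_0^{R_l}\chi_r\,dr,\qquad \Theta^0_l(x)=(R_l-|x|)_+ .
$$
The function $\Theta_l$ is a nondecreasing function of $u$ and vanishes outside $E_l$. For $x\in E_l$, the number $R_l-\Theta_l(x)$ is the mean of $|y|$ over the shell $\{u^*=u(x)\}$, or the radius of $\{u^*>u(x)\}$ if this shell is null. Equimeasurability and Jensen's inequality give
\begin{equation}\label{jensen}
\int_{E_l}\Lambda(R_l-\Theta_l)\,dx\le\int_{B_{R_l}}\Lambda(|x|)\,dx\qquad\text{for $\Lambda$ convex.}
\end{equation}
The level sets are nested, so $\int_{E_k}\chi_r=\min(|B_r|,|E_k|)$. Together with \eqref{D} and \eqref{riesz} this gives, for all $k$ and $l$,
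\begin{equation}\label{PS}
\int_{E_k}\Theta_l=\int_{B_{R_k}}\Theta_l^0,\qquad \DD(\Theta_l^0,\one_{B_{R_k}})\le\DD(\Theta_l,\one_{E_k}).
\end{equation}

We also need a computation for concentric balls. Let $b=e^{\tau\Delta}\one_{B_{R_k}}$ and $d(\tau)=\int\Theta_l^0(\one_{B_{R_k}}-b)$. Then $d$ is bounded and nonnegative, and $d'=\int\nabla\Theta_l^0\cdot\nabla b=\int_{B_{R_l}}|\nabla b|$. Hence, for all $k$ and $l$,
\begin{equation}\label{ball}
\int_\ep^T\Big(\tau^{s-1}\int_{B_{R_l}}|\nabla b|-(1-s)\tau^{s-2}d(\tau)\Big)d\tau=\big[\tau^{s-1}d(\tau)\big]_\ep^T\le CT^{s-1}.
\end{equation}

Finally, let
$$
I_\ep(G,E)=\int_G\int_E\hat x\cdot(x-y)\,\kappa_\ep(x-y)\,dy\,dx=-\frac1{\Gamma(s)}\int_\ep^\infty\tau^{s-1}\int_G\hat x\cdot\nabla e^{\tau\Delta}\one_E\,dx\,d\tau .
$$

\subsection{The symmetric interaction}

\begin{lem}\label{sym}
For all $k$, $l$ and $\ep>0$,
$$
I_\ep(E_l,E_k)+I_\ep(E_k,E_l)\le\DD(\Theta_l,\one_{E_k})+\DD(\Theta_k,\one_{E_l}).
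$$
\end{lem}

\begin{proof}
The kernel
$$
J(x,y)=(\hat x-\hat y)\cdot(x-y)\,\kappa(x-y)=\tfrac12(|x|+|y|)\,|\hat x-\hat y|^2\kappa(x-y)
$$
is nonnegative, so the left-hand side is at most $\int_{E_l}\int_{E_k}J\,dy\,dx$. It is also symmetric, rotation invariant, homogeneous of degree $2s-1-N$, and locally integrable in $y$ for $x\ne0$. We use
$$
\one_{E_l}(x)\one_{E_k}(y)\le\one_{E_l}(x)\one_{\{|y|/R_k\le|x|/R_l\}}+\one_{E_k}(y)\one_{\{|y|/R_k>|x|/R_l\}},
$$
which is an equality for the centered balls. This gives
$$
\int_{E_l}\int_{E_k}J\le c_1\int_{E_l}|x|^{2s-1}dx+c_2\int_{E_k}|y|^{2s-1}dy,
$$
where $c_1,c_2\ge0$ depend only on $N$, $s$ and $R_k/R_l$. Since $2s-1\le0$, the right-hand side is largest for the centered balls. So
$$
\int_{E_l}\int_{E_k}J\le\int_{B_{R_l}}\int_{B_{R_k}}J=\lim_{\ep\to0}\big[I_\ep(B_{R_l},B_{R_k})+I_\ep(B_{R_k},B_{R_l})\big].
$$
By \eqref{ball} and \eqref{D}, $I_\ep(B_{R_l},B_{R_k})\le\DD(\Theta^0_l,\one_{B_{R_k}})$, and likewise with $k$ and $l$ exchanged. Now use \eqref{PS}.
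\end{proof}

\subsection{A gradient estimate for the heat flow of a set}

Let $|E|=|B_R|>0$ and $U=e^{\tau\Delta}\one_E$. Write $e^{\tau\Delta}\one_{B_R}=b(\tau,|x|)$ and $q=-b_r$. The divergence theorem gives
$$
q(\tau,r)=(4\pi\tau)^{-N/2}R^{N-1}e^{-(r^2+R^2)/4\tau}\int_{\mathbb S^{N-1}}\omega_1\sinh\Big(\frac{rR\,\omega_1}{2\tau}\Big)d\omega .
$$
Thus $q>0$ for $r>0$. The last integral depends only on $r/\tau$, and its quotient by $r$ increases with $r$. Therefore
\begin{equation}\label{q}
rq_r+\tau q_\tau=-\Big(\frac N2+\frac{r^2-R^2}{4\tau}\Big)q,\qquad q_r\ge\Big(\frac1r-\frac r{2\tau}\Big)q .
\end{equation}
The heat equation reads $b_\tau=-q_r-(N-1)q/r$.

We have $0<U(\tau,x)\le b(\tau,0)$, with equality only if $E$ is a ball centered at $x$. So we may define $\rho(\tau,x)\ge0$ by
$$
U(\tau,x)=b(\tau,\rho(\tau,x)).
$$
Either $\rho$ is positive and smooth, or $E$ is a ball and $\rho$ is the distance to its center. In the latter case we disregard the center. The next lemma is an analogue, with balls in place of half-spaces, of the gradient bound of Bakry and Ledoux \cite{BL}.

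\begin{lem}\label{harnack}
$|\nabla U|\le q(\tau,\rho)\,\big(1-\tau\rho_\tau/\rho\big)$.
\end{lem}

\begin{proof}
Fix $(\tau,x)$ and a unit vector $\nu$. Let $B'$ be the ball of radius $R$ centered at $x'=x-\rho\nu$, where $\rho=\rho(\tau,x)$. Then
$$
\int(\one_E-\one_{B'})(y)\,\big(R^2-|y-x'|^2\big)\,g_\tau(x-y)\,dy\le0,
$$
since the integrand is nonpositive. With $z=x-y$ we have $R^2-|y-x'|^2=R^2-\rho^2+2\rho\,\nu\cdot z-|z|^2$. The constant contributes nothing, by the definition of $\rho$. Since $zg_\tau=-2\tau\nabla g_\tau$ and $|z|^2g_\tau=4\tau^2\partial_\tau g_\tau+2N\tau g_\tau$, we obtain
$$
4\tau\rho\,(-\nu\cdot\nabla U-q)-4\tau^2(U_\tau-b_\tau)\le0,
$$
with $q$ and $b_\tau$ evaluated at $(\tau,\rho)$. It remains to note that $U_\tau-b_\tau=-q\rho_\tau$.
\end{proof}

\subsection{The action of a level set on a larger one}

\begin{lem}\label{outer}
If $l<k$, then
$$
\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}\int_{E_l}|\nabla e^{\tau\Delta}\one_{E_k}|\,dx\,d\tau\le\DD(\Theta_l,\one_{E_k}).
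$$
In particular $I_\ep(E_l,E_k)\le\DD(\Theta_l,\one_{E_k})$ for all $\ep>0$.
\end{lem}

\begin{proof}
By scaling we may assume $R_l=1$. Write $E=E_k$, $G=E_l$, $\Theta=\Theta_l$ and $R=R_k\le1$, and let $U,b,q,\rho$ be as above. The \emph{model case} is $E=B_R$, $G=B_1$, $\Theta=(1-|x|)_+$; there $\rho=|x|$. We estimate a fraction $w(\rho)$ of $|\nabla U|$ by Lemma \ref{harnack}, and the rest by the dissipation of the heat flow. Every step is an equality in the model case.

\medskip
\noindent\emph{Step 1. The weight.} Let $w=1$ on $[1,\infty)$, and on $[0,1]$ let
$$
w(r)=r\quad\text{if }N\ge3,\qquad w(r)=\tfrac15\,r(8-3r)\quad\text{if }N=2 .
$$
Then $0\le w\le1$. Put $\gamma=(1-w)/2$ and $h(r)=\int_r^\infty\gamma$. On $(0,1)$ define
$$
a_1=-w'+\Big(\frac N2-s\Big)\frac wr,\qquad a_2=\frac{w\,(r^2-R^2)}{4r}+(1-s)(1-r),
$$
$$
A_1=a_1-\gamma'+\frac{(N-1)\gamma}r,\qquad A_2=a_2-(1-s)h .
$$
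We claim:
\begin{itemize}
\item[(W1)] $A_1$ and $A_2$ are nonnegative and nonincreasing on $(0,1)$.
\item[(W2)] $\int_r^1(a_1+a_2/\tau)\,q\,dr'\ge0$ for all $0\le r\le1$ and $\tau>0$.
\end{itemize}
In both cases $A_2(1^-)=(1-R^2)/4\ge0$.

Let $N\ge3$ and $s\le1/2$. Then $a_1=N/2-s-1\ge0$ and $a_2\ge(1-r)\big(1-s-\frac{1+r}4\big)\ge0$, which gives (W2). Moreover,
$$
A_1=a_1+\frac12+\frac{(N-1)(1-r)}{2r},\qquad A_2'=\frac r2-\frac{(1-s)(1+r)}2\le0,
$$
which gives (W1).

Let $N=2$ and $s\le1/3$. Then $A_1=\frac1{2r}-\frac{w'}2+(\frac12-s)\frac wr$, so $A_1(1^-)>0$. Property (W1) follows from
$$
A_1'=-\frac1{2r^2}+\frac35-\frac35\Big(\frac12-s\Big)\le0,
$$
$$
A_2'=\frac3{20}(R^2-r^2)+\frac w2-\frac{(1-s)(1+w)}2\le\frac3{20}-\frac16<0 .
$$
With $P(r)=\frac4{15}r(1-r)$ we have
$$
a_1\ge\frac{12r-8}{15}=-P'-\frac Pr,\qquad a_2\ge\frac{(1-r)(16-15r+9r^2)}{60}\ge\frac{rP}2 .
$$
By the inequality in \eqref{q}, $(a_1+a_2/\tau)q\ge-(Pq)_r$. Integration gives (W2).

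\medskip
\noindent\emph{Step 2. Elimination of the derivatives of $\rho$.} Define the following functions of $(\tau,r)$:
$$
X=\tau^s\int_r^\infty\frac{wq}{r'}\,dr',\qquad Z=\tau^{s-1}\int_r^\infty hq\,dr',
$$
$$
\Psi=\tau^{s-1}(w+\gamma)q-X_\tau,\qquad Y=Z_\tau-\tau^{s-1}h\,b_\tau .
$$
Both $Z$ and $Y$ vanish for $r\ge1$. Inside integrals in $x$, functions of $r$ are evaluated at $r=\rho(\tau,x)$.

Since $w+2\gamma=1$ and $2|\nabla U|\le q+|\nabla U|^2/q$, Lemma \ref{harnack} gives
$$
\tau^{s-1}|\nabla U|\le\Psi(\tau,\rho)+\frac d{d\tau}X(\tau,\rho)+\tau^{s-1}\gamma(\rho)\frac{|\nabla U|^2}{q(\tau,\rho)} .
$$
Next, $-q\rho_\tau=\Delta U-b_\tau$ gives $\frac d{d\tau}Z(\tau,\rho)=Y+\tau^{s-1}h\,\Delta U$. The function $h(\rho)$ is Lipschitz with compact support in $x$, and $\nabla U=-q\nabla\rho$. So $\int h\,\Delta U=-\int\gamma|\nabla U|^2/q$. Put $\lambda=(1-s)\tau^{s-2}$. Integrating over $G$, and enlarging $G$ to $\RN$ in the last term, we get
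\begin{equation}\label{step2}
\tau^{s-1}\int_G|\nabla U|+\lambda\int\Theta U\le Q(\tau)+\frac d{d\tau}\Big(\int_GX-\int_{\RN}Z\Big),
\end{equation}
where
$$
Q(\tau)=\int_G(\Psi+\lambda\Theta U)+\int_{\RN}Y .
$$
In the model case \eqref{step2} is an equality.

\medskip
\noindent\emph{Step 3. For each $\tau$, $Q(\tau)$ is largest in the model case.} We omit $\tau$ from the notation. The identity in \eqref{q} gives
\begin{equation}\label{psi}
-\Psi_r=\tau^{s-1}\Big[\Big(-w'+\frac wr\Big(\frac N2-s+\frac{r^2-R^2}{4\tau}\Big)\Big)q-(\gamma q)_r\Big].
\end{equation}
As $R\le1$, $\Psi$ is decreasing on $[1,\infty)$. For $0\le r\le1$ let
$$
S(r)=\Psi(r)-\Psi(1)+\lambda\int_r^1(1-r')\,q\,dr',\qquad \Lambda(r)=\Psi(1)+\lambda\int_r^1b\,dr',
$$
and let $S=0$ on $[1,\infty)$. The function $\Lambda$ is convex. By \eqref{psi} and (W2),
$$
S(r)=\tau^{s-1}\Big[\gamma q+\int_r^1(a_1+a_2/\tau)\,q\,dr'\Big]\ge0\qquad(0\le r\le1).
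$$
For all $\rho\ge0$ and $0\le r\le1$ we have
\begin{equation}\label{dual}
\Psi(\rho)+\lambda(1-r)\,b(\rho)\le S(\rho)+\Lambda(r),
\end{equation}
with equality if $\rho=r$. Indeed, if $\rho\le1$, the right side minus the left side equals $\lambda\int_\rho^r(b(\rho)-b(r'))\,dr'\ge0$. If $\rho>1$, then $\Psi(\rho)\le\Psi(1)$ and $(1-r)b(\rho)\le\int_r^1b$.

We apply \eqref{dual} on $G$ with $r=1-\Theta(x)$, and use $S\ge0$ outside $G$. This gives
\begin{equation}\label{Q}
Q\le\int_{\RN}(S+Y)(\rho)\,dx+\int_G\Lambda(1-\Theta)\,dx,
\end{equation}
with equality in the model case. By \eqref{jensen}, the last integral is largest in the model case. For the first one, we compute $Y_r=\lambda hq+\tau^{s-1}\gamma b_\tau$. When we insert $b_\tau=-q_r-(N-1)q/r$, the terms containing $q_r$ cancel, and
$$
-(S+Y)_r=\tau^{s-1}\,(A_1+A_2/\tau)\,q\qquad\text{on }(0,1).
$$
Write $(S+Y)(r)=F(b(r))$. Then $F=0$ on $[0,b(1)]$, and $F'(b(r))=\tau^{s-1}(A_1+A_2/\tau)(r)$ for $0<r<1$. By (W1), $F$ is nonnegative and convex. The first integral in \eqref{Q} equals $\int F(U)$, so by \eqref{convex} it too is largest in the model case.

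\medskip
\noindent\emph{Step 4. Integration in $\tau$.} We subtract from \eqref{step2} the corresponding equality for the model case and integrate over $(\ep,T)$. By Step 3 the $Q$ terms give a nonpositive contribution.

We have $0\le X(\tau,\rho)\le C\tau^sU\le C\tau^s\min(1,\tau^{-N/2})$. So the boundary terms with $X$ vanish as $\ep\to0$ and $T\to\infty$. We have $0\le Z(\tau,\rho)\le\tau^{s-1}U$, so the terms with $Z$ at $\tau=T$ vanish as well. The remaining term is
$$
\int Z(\ep,\rho)\,dx-\int Z(\ep,|x|)\,dx .
$$
It is nonpositive by \eqref{convex}, since $Z$, as a function of $U$, has the nondecreasing slope $\tau^{s-1}h(\rho)$.

By \eqref{PS}, $\int_E\Theta$ has the same value as in the model case. Hence \eqref{ball} gives
$$
\int_\ep^T\tau^{s-1}\int_G|\nabla U|\,dx\,d\tau\le(1-s)\int_\ep^T\tau^{s-2}\int\Theta\,(\one_E-U)\,dx\,d\tau+o(1)
$$
as $\ep\to0$ and $T\to\infty$. The lemma follows from \eqref{D}.
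\end{proof}

\subsection{Proof of Proposition \ref{key}}

The integral $\iint f(u(x))\,u(y)\,|x-y|\kappa_\ep(x-y)\,dx\,dy$ is finite, because $|z|\kappa_\ep\in L^{1/(1-n)}$. So we may insert $f(u)=\int f'(l)\one_{E_l}\,dl$ and $u=\int\one_{E_k}\,dk$, which gives
\begin{align*}
\int f(u)\,\hat x\cdot v^\ep=\iint_{l<k}\Big\{&\big(f'(l)-f'(k)\big)\,I_\ep(E_l,E_k)\\
&+f'(k)\big[I_\ep(E_l,E_k)+I_\ep(E_k,E_l)\big]\Big\}\,dl\,dk .
\end{align*}
Since $f$ is increasing and concave, both coefficients are nonnegative. By Lemmas \ref{outer} and \ref{sym} and Tonelli's theorem, the right-hand side is at most
$$
\iint f'(l)\,\DD(\Theta_l,\one_{E_k})\,dl\,dk=\int f'(l)\int_0^{R_l}\DD(\chi_r,u)\,dr\,dl=\mathcal R(u),
$$
where the first integral is over all pairs $(l,k)$. \qed

\section{Monotonicity of the asymmetry}

Let $u$ be a weak solution and $\MM(r,t)=\int_{B_r}u^*(t)$. The following lemma is the usual differential inequality of symmetrization theory, in a form that allows $u$ to have flat parts.

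\begin{lem}\label{talenti}
For $r>0$ and $0<t_1<t_2$,
$$
\MM(r,t_1)-\MM(r,t_2)\ge\int_{t_1}^{t_2}f(u^*(r,t))\,\DD(\chi_r,u)\,dt,
$$
where the integrand is taken to be $0$ when $u^*(r,t)=0$.
\end{lem}

\begin{proof}
Recall that $\MM(r,t)=\min_{k\ge0}\{e(k,t)+k|B_r|\}$, the minimum being attained at $k=u^*(r,t)$. Let $K$ bound $u$ on $[t_1,t_2]$ and let $0<\delta<K$. Let $H_\delta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$. Put $\eta_k(z)=\int_0^zH_\delta(z'-k)\,dz'$ and
$$
F(k,t)=\int\eta_k(u(t))+k|B_r|,\qquad \MM_\delta(t)=\min_{\delta\le k\le K}F(k,t).
$$
Since $(z-k-\delta)_+\le\eta_k(z)\le(z-k)_+$, we have $|\MM_\delta-\MM|\le\delta|B_r|$.

The map $k\mapsto\eta_k^\sharp$ is continuous in the Lipschitz norm. So, by Lemma \ref{entropy}, $t\mapsto F(\cdot,t)$ belongs to $W^{1,1}(t_1,t_2;C[\delta,K])$. Therefore $\MM_\delta$ is absolutely continuous and, for almost every $t$ and every minimizer $k_\delta$,
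$$
-\MM_\delta'(t)=\DD(\eta_{k_\delta}^\sharp(u),u)\ge f(k_\delta)\,\DD\big(H_\delta(u-k_\delta),u\big)\ge0 .
$$
Suppose that $k=u^*(r,t)>0$ and $2\delta\le k$. Since $|\{u>k\}|\le|B_r|\le|\{u\ge k\}|$, there is $k_\delta\in[k-\delta,k]$ with $\int H_\delta(u-k_\delta)=|B_r|$. It is a minimizer, because $F$ is convex in its first variable. As $\delta\to0$, $H_\delta(u-k_\delta)$ tends to $1$ on $\{u>k\}$ and to $0$ on $\{u<k\}$. It is constant on $\{u=k\}$ and its integral is fixed, so it tends to $\chi_r$ almost everywhere. Fatou's lemma, along a sequence $\delta\to0$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $\int|x|u^*(t)=\int_0^\infty(M-\MM(r,t))\,dr$. We use in turn \eqref{moment}, Proposition \ref{key} with the last assertion of Lemma \ref{bounds}, and Lemma \ref{talenti} integrated in $r$:
$$
\int|x|\big(u(t_2)-u(t_1)\big)=\int_{t_1}^{t_2}\!\!\int f(u)\,\hat x\cdot v\le\int_{t_1}^{t_2}\mathcal R(u)\,dt\le\int|x|\big(u^*(t_2)-u^*(t_1)\big).
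$$
So $\As$ is nonincreasing. Letting $t_1\to0$ in \eqref{moment} then shows that $\As(t)\le\int|x|\,d\mu$.

To prove \eqref{rate}, fix $t$ and let $d_k=|B_{R_k}\setminus E_k|$. Then $\|u-u^*\|_1=2\int d_k\,dk$, and
$$
\As=\int\!\!\int_{E_k\triangle B_{R_k}}\big||x|-R_k\big|\,dx\,dk\ge c\int\frac{d_k^2}{R_k^{N-1}}\,dk .
$$
By H\"older's inequality and \eqref{smooth}, $\int R_k^{N-1}dk\le C\|u\|_\infty^{1/N}M^{1-1/N}\le Ct^{-\beta}$. The Cauchy--Schwarz inequality gives \eqref{rate}.
\end{proof}

\section{Uniqueness of the fundamental solution}

For radial solutions, the mass in a ball plays the role that the primitive plays in one dimension \cite{BKM,STV4}. We prove the required comparison directly in our class of solutions.

\begin{lem}\label{radial}
Let $u$ be a radial weak solution of mass $M$. Let $t_0,t_0'>0$ and
$$
W(r,t)=\int_{B_r}\big(u(x,t+t_0)-\BB_M(x,t+t_0')\big)\,dx .
$$
Then $\sup_rW(r,t)$ and $\sup_r(-W(r,t))$ are nonincreasing in $t\ge0$.
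\end{lem}

\begin{proof}
We write $u$ and $\BB$ for the shifted solutions and treat $W$. The proof for $-W$ is the same with the inequalities reversed. Fix a compact time interval and $\delta>0$. Let $W_\ep$ be defined like $W$, with $u_\ep-\BB_\ep$ in place of $u-\BB$. Both solutions are bounded and tight, and they have the same mass. So there are $0<r_1<r_2$ such that $|W_\ep|<\delta$ for $r\notin(r_1,r_2)$, uniformly in $t$ and $\ep<1$. The function $D_\ep(t)=\max\{\delta,\sup_rW_\ep(r,t)\}$ is absolutely continuous. For almost every $t$, either $D_\ep'=0$, or $W_\ep(\cdot,t)$ has a positive maximum at some $r\in(r_1,r_2)$ and
\begin{equation}\label{Dprime}
D_\ep'=-|\partial B_r|\,\big[(f(u)v)_\ep-(f(\BB)v_\BB)_\ep\big](r).
\end{equation}
Here and below, radial vector fields are identified with their radial components.

At such a maximum $u_\ep(r)=\BB_\ep(r)\ge c>0$. Let $q$ be the function of Section 4.3 for the ball $B_r$. Since $q\ge0$ and $\int_0^\infty q\,dr'\le1$,
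$$
\int_{B_r}e^{\tau\Delta}(u_\ep-\BB_\ep)=\int_0^\infty W_\ep(r',t)\,q(\tau,r')\,dr'\le W_\ep(r,t).
$$
It follows that $\int_{B_r}(-\Delta)^{1-s}(u_\ep-\BB_\ep)\ge0$, that is, $v_\ep(r)\ge(v_\BB)_\ep(r)$. By \eqref{comm}, at the radius $r$,
$$
(f(u)v)_\ep\ge f(u)_\ep(v_\BB)_\ep-Co_\ep(u)o_\ep(v)\ge f(\BB_\ep)(v_\BB)_\ep-Co_\ep(u)o_\ep(v)-Co_\ep(u)^2 .
$$
As $\BB$ and $v_\BB$ are continuous, \eqref{Dprime} gives
\begin{equation}\label{Dbound}
D_\ep'\le o(1)+C\sup_{r_1\le|x|\le r_2}\big(o_\ep(u)o_\ep(v)+o_\ep(u)^2\big),
\end{equation}
where $o(1)\to0$ uniformly in $t$.

Let $a\in H^\theta$, $0<\theta<1$, be a radial function or a radial vector field, and put
$$
[a]_{\theta,\ep}^2=\iint_{|y-y'|<2\ep}\frac{|a(y)-a(y')|^2}{|y-y'|^{N+2\theta}}\,dy\,dy' .
$$
The number $o_\ep(a)(x)^2$ is at most $C\ep^{2\theta-N}$ times the part of this integral where $y,y'\in x+B_\ep$. For $|x|\ge r_1$ there are at least $c\,\ep^{1-N}$ disjoint rotated copies of this ball, and they contribute equally. Hence $o_\ep(a)(x)^2\le C\ep^{2\theta-1}[a]_{\theta,\ep}^2$. The supremum in \eqref{Dbound} is therefore at most
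$$
C\,[u]_{1-s,\ep}\,[v]_{s,\ep}+C\ep^{1-2s}[u]_{1-s,\ep}^2 ,
$$
which tends to zero in $L^1(dt)$ by dominated convergence. We integrate \eqref{Dbound}, let $\ep\to0$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A weak solution $u$ with trace $M\delta_0$ exists by \cite{STV5}. For any such solution, \eqref{rate} gives $u=u^*$, so Lemma \ref{radial} applies.

Fix $t_0$ and let $t_0'\to0$. Since $\BB_M(t_0')\to M\delta_0$ and $u(t_0)$ is a function of mass $M$, we have $\sup_rW(r,0)\to0$. Hence $\int_{B_r}u(t+t_0)\le\int_{B_r}\BB_M(t)$ for all $r,t>0$. Fixing $t_0'$ and letting $t_0\to0$ gives in the same way $\int_{B_r}\BB_M(t+t_0')\le\int_{B_r}u(t)$. By continuity in $L^1$, the radial functions $u(t)$ and $\BB_M(t)$ have the same mass in every ball. So they coincide.
\end{proof}

\section{Asymptotic behavior}

We prove Theorem \ref{T3} by the rescaling method of \cite{FK}, which was also used in \cite{STV4}. For $\lambda\ge1$ the functions
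$$
u_\lambda(x,t)=\lambda^Nu(\lambda x,\lambda^{1/\beta}t)
$$
are weak solutions of mass $M$. Their traces $\mu_\lambda$ converge narrowly to $M\delta_0$ as $\lambda\to\infty$.

Let $0<t_1<t_2$. By \eqref{smooth} and \eqref{diss}, the family $u_\lambda$ is bounded in $L^\infty(t_1,t_2;L^1\cap L^\infty)$ and in $L^2(t_1,t_2;H^{1-s})$. Hence $\partial_tu_\lambda$ is bounded in $L^2(t_1,t_2;H^{-1})$. By \eqref{trace}, the family $u_\lambda(t)$ is tight, uniformly for $t\le t_2$. By the Aubin--Lions and Arzel\`a--Ascoli theorems, every sequence $\lambda\to\infty$ has a subsequence along which
$$
u_\lambda\to\bar u\ \text{ in }L^2_{loc}\big((0,\infty);L^2(\RN)\big),\qquad u_\lambda(t)\rightharpoonup\bar u(t)\ \text{ in $L^2$ for every }t>0 .
$$
Then $f(u_\lambda)\to f(\bar u)$ in $L^2_{loc}$ and the velocities converge weakly in $L^2$. So $\bar u$ is a weak solution. Passing to the limit in \eqref{trace} shows that its trace is $M\delta_0$. By Theorem \ref{T2}, $\bar u=\BB_M$.

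Along a further subsequence, $\|u_\lambda(t)\|_2\to\|\BB_M(t)\|_2$ for almost every $t$. These norms are nonincreasing in $t$ and the limit is continuous, so $\limsup\|u_\lambda(1)\|_2\le\|\Phi_M\|_2$. Hence $u_\lambda(1)\to\Phi_M$ strongly in $L^2$. Tightness and the uniform bound give convergence in $L^p$ for all $1\le p<\infty$. The limit does not depend on the subsequence, so the whole family converges. With $\lambda=t^\beta$ this is the assertion of the theorem. \qed

\section{Comments and Open Problems}

\noindent$\bullet$ \textbf{The remaining values of $s$.} Our results do not cover $s>1/2$. The condition $s\le1/2$ is used in Lemmas \ref{entropy}--\ref{sym}, \ref{outer} and \ref{radial}. The further condition $s\le1/3$ for $N=2$ is used only in Step 1 of Lemma \ref{outer}. A proof of that lemma for $N=2$ and $1/3<s\le1/2$ would extend the three theorems with no other change.

\noindent$\bullet$ \textbf{Other mobilities.} Apart from integrability, Proposition \ref{key} uses only that $f$ is nondecreasing and concave with $f(0)=0$.

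\noindent$\bullet$ \textbf{Rates.} Estimate \eqref{rate} gives a rate for the approach to symmetry, but Theorem \ref{T3} is obtained by compactness. Translates of $\BB_M$ show that the $L^1$ error is in general no smaller than $t^{-\beta}$. We do not know whether this rate holds for compactly supported data.

\noindent$\bullet$ \textbf{Uniqueness.} For $N\ge2$ our argument gives uniqueness only for Dirac masses. It does not address general data.

\end{document}
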